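\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}

\title{Short Proofs of the Optimal Bounds for\\ Private Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the release of a light spanning tree of a public $n$-vertex graph whose edge weights are private, where two weight vectors are neighbors if their $\ell_\infty$-distance is at most one. Pagh, Retschmeier, Wu and Zhang (PODS 2025) showed that perturbing the weights once and running any minimum spanning tree (MST) algorithm gives $(\eps,\delta)$-differential privacy with error $\tilde O(n^{3/2})$, and that this error is essentially optimal.

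We give short, self-contained proofs of both results. For the upper bound, we write down the joint density of the tree and its noisy weights and read off privacy from it, with no sequential algorithm and no composition theorem. For the lower bound, we add one random sign to each weight and apply Hoeffding's inequality twice, with no fingerprinting theorem and no random graph theory. The second proof also supplies the factor $\sqrt{\log(1/\delta)}$ that separated the two bounds.
\end{abstract}

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|p{7.2cm}}
\textbf{Reference} & \textbf{Additive Error} & \textbf{Ingredients of the Proof}\\ \hline
\cite{PRWZ} & $O\big(B\sqrt{\log(1/\delta)}\big)$ & Private Kruskal algorithm, memorylessness, exponential mechanism, composition\\
\textbf{Here} & the same & One density formula\\ \hline
\cite{PRWZ} & $\Omega(B)$ & Fingerprinting theorem of \cite{SU17}, beta tails, Erd\H{o}s--R\'enyi connectivity, a maximal inequality, group privacy\\
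\textbf{Here} & $\Omega\big(B\sqrt{\log(1/\delta)}\big)$ & Bayes' rule, Hoeffding's inequality, group privacy\\ \hline
\end{tabular}
\caption{Bounds for private MST, with $B=\eps^{-1}n^{3/2}\log n$. The last row assumes $\eps\le1$ and $e^{-n}\le\delta\le\eps^2/16$. Theorem~\ref{thm:lower} covers a wider range.}
\end{table}

\section{Introduction}

In the edge-weight model of differential privacy (DP), due to Sealfon~\cite{Sealfon}, a graph with $n$ vertices and $m$ edges is public and only its weights are sensitive. When the weights are statistics of a dataset, one person may move all of them slightly, so it is natural to measure changes in the $\ell_\infty$ norm.

Making the whole weight vector private then requires noise of order $\sqrt m$ on each edge. Pagh, Retschmeier, Wu and Zhang~\cite{PRWZ} discovered that noise of order $\sqrt n$ is enough if only the MST of the noisy graph is published. They also proved a nearly matching lower bound.

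Both of their proofs go through other problems. Privacy is transferred from a sequential private version of Kruskal's algorithm, by way of a third algorithm that is equivalent to both. The lower bound is transferred from a theorem of Steinke and Ullman~\cite{SU17} on the sample complexity of private selection. This suggests two questions.

\begin{quote}
\textbf{Question 1:} Can privacy be seen directly from the output distribution?

\textbf{Question 2:} Can the lower bound be proved directly on the weights?
\end{quote}

\subsection{Our Contribution}

We give a direct proof in each case. Throughout, $N=n-1$ is the number of edges in a spanning tree, and $\err(\cM,w)$ is the expected weight of the tree released by $\cM$ on weights $w$, minus the optimum. The first result is Theorem~1.1 of~\cite{PRWZ}, for the same algorithm and the same noise scale.

\begin{theorem}[Upper Bound]\label{thm:upper}
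Let $\eps>0$, $0<\delta<1$ and $L=\ln(1/\delta)$. Suppose that some MST algorithm runs in time $t(n,m)$ on all weight vectors. Then there is an $(\eps,\delta)$-DP mechanism $\cM$ that runs in time $t(n,m)+O(m)$ and satisfies, for all $w$,
\[
\err(\cM,w)\le\frac{\sqrt{\eps+L}+\sqrt L}{\eps}\cdot\sqrt2\,N^{3/2}\ln m .
\]
For $\eps=O(\log(1/\delta))$ this is $O\big(\eps^{-1}n^{3/2}\log n\sqrt{\log(1/\delta)}\big)$.
\end{theorem}

The proof rests on one observation. After exponentiation, the noisy weights are independent exponential variables. The joint density of the tree and its noisy weights is a product of $N$ rates and an exponential that is \emph{linear} in the rates. All dependence on the edges outside the tree sits in that exponential, and linearity makes it cancel when we compare densities.

\medskip\noindent\textbf{Lower Bound.}
The second result strengthens Theorem~1.2 of~\cite{PRWZ}.

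\begin{theorem}[Lower Bound]\label{thm:lower}
Let $n\ge60000$, $0<\eps\le1$ and $0\le\delta\le1/12$. Let $\cM$ be an $(\eps,\delta)$-DP MST algorithm for the complete graph $K_n$.
\begin{enumerate}
\item[(a)] Some $w$ satisfies $\displaystyle\err(\cM,w)\ge\frac{N^{3/2}\ln n}{1024\max\{\eps,12\delta\}}$.
\item[(b)] If $\delta\le\eps/12$, some $w$ satisfies
$\displaystyle\err(\cM,w)\ge\frac{N^{3/2}\ln n}{1024\,\eps}\sqrt{\min\Big\{\ln\frac{\eps}{4\delta},\frac N{256}\Big\}}$.
\end{enumerate}
For $\delta=0$ the logarithm in (b) is read as $+\infty$.
\end{theorem}

Part (a) gives the bound $\Omega(\eps^{-1}n^{3/2}\log n)$ whenever $\delta=O(\eps)$, whereas the proof in~\cite{PRWZ} needs $\delta=O(\eps/\sqrt n)$. Part (b) matches Theorem~\ref{thm:upper} up to a constant factor when $e^{-n}\le\delta\le\eps^2/16$, because then $\ln(\eps/(4\delta))\ge\frac12\ln(1/\delta)$. In this range it closes the gap left open in~\cite{PRWZ}.

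The conditions $\eps=O(\log(1/\delta))$ for the upper bound and $\delta=O(\eps)$ for the lower bound are not written in the statements of~\cite{PRWZ}. The proofs there use them, and Appendix~\ref{app:range} shows that the statements fail without them.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the model and lists the textbook facts we use. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two theorems and are independent of each other. Section~\ref{sec:related} describes where the ideas come from.

\section{Preliminaries}\label{sec:prelim}

We fix a connected simple graph $G=(V,E)$ with $n\ge2$. For $w\in\mathbb R^E$ and $T\subseteq E$, let $w(T)=\sum_{e\in T}w_e$, and let $\opt(w)$ be the least weight of a spanning tree. An \emph{MST algorithm} $\cM$ maps $w$ to a possibly random spanning tree, and $\err(\cM,w)=\E[w(\cM(w))]-\opt(w)$. As in~\cite{PRWZ}, operations on real numbers and drawing a noise value take unit time.

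\begin{fact}[Cycle Criterion]\label{fact:cycle}
If all weights are distinct, the MST is unique. A spanning tree $T$ is the MST if and only if each edge $f\notin T$ is heavier than all edges on the path in $T$ between the endpoints of $f$.
\end{fact}

\subsection{Differential Privacy}

\begin{definition}[\cite{DMNS,Sealfon}]
Weight vectors $w,w'$ are \emph{neighbors} if $\|w-w'\|_\infty\le1$. An MST algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if, for all neighbors $w,w'$ and all sets $Z$ of spanning trees,
\[
\Pr[\cM(w)\in Z]\le e^\eps\Pr[\cM(w')\in Z]+\delta .
\]
\end{definition}

For a general sensitivity $\Delta_\infty$, rescaling multiplies all error bounds by $\Delta_\infty$. Applying the definition $k$ times along a line segment gives the following.

\begin{fact}[Group Privacy]\label{fact:group}
If $\cM$ is $(\eps,\delta)$-DP with $\eps>0$, and $k$ is a positive integer, then $w\mapsto\cM(kw)$ is $\big(k\eps,\frac{e^{k\eps}-1}{e^\eps-1}\delta\big)$-DP.
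\end{fact}

\subsection{Probabilities}

A variable $X\sim\Exp(\lambda)$ has $\Pr[X>u]=e^{-\lambda u}$ for $u\ge0$. Thus if $X\sim\Exp(1)$, then $X/\lambda\sim\Exp(\lambda)$, and the minimum of $m$ independent copies of $X$ is distributed as $X/m$.

\begin{fact}[Hoeffding \cite{Hoeffding}]\label{fact:hoeffding}
Let $S$ be a sum of $N$ independent $\{-1,1\}$-valued variables and let $s>0$. Then $\Pr[S\ge\E S+s]$ and $\Pr[S\le\E S-s]$ are each at most $e^{-s^2/(2N)}$.
\end{fact}

\section{Upper Bound via Input Perturbation}\label{sec:upper}

\noindent\textbf{Overview.}
Section~\ref{sec:alg} recalls the algorithm and bounds its time and error. Section~\ref{sec:density} computes a density and deduces privacy.

\subsection{The Algorithm}\label{sec:alg}

\begin{center}
\fbox{\parbox{0.9\linewidth}{
\textbf{Algorithm 1} (from \cite{PRWZ}).
\begin{enumerate}
\item Set $\rho=(\sqrt{\eps+L}-\sqrt L)^2$ and $b=\sqrt{2N/\rho}$.
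\item Draw independent $X_e\sim\Exp(1)$ and set $\tilde w_e=w_e+b\ln X_e$ for each $e\in E$.
\item Return the MST $T$ of $\tilde w$, computed by the given non-private algorithm.
\end{enumerate}}}
\end{center}

We prove Theorem~\ref{thm:upper} for this mechanism. The noisy weights are almost surely distinct, so $T$ does not depend on the algorithm used in Step~3.

\medskip\noindent\textbf{Running Time.}
Steps 1 and 2 take time $O(m)$, and Step 3 takes time $t(n,m)$.

\medskip\noindent\textbf{Utility Guarantee.}
Fix an MST $T^*$ of $w$. Since $\tilde w(T)\le\tilde w(T^*)$,
\[
w(T)-w(T^*)\le b\sum_{e\in T^*}\ln X_e-bN\ln\min_{e\in E}X_e .
\]
Taking expectations, with $X\sim\Exp(1)$, gives
\begin{equation}\label{eq:utility}
\err(\cM,w)\le bN\big(\E\ln X-\E\ln(X/m)\big)=bN\ln m .
\end{equation}
This is the bound in Theorem~\ref{thm:upper}, because $1/\sqrt\rho=(\sqrt{\eps+L}+\sqrt L)/\eps$.

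\subsection{The Density of the Tree}\label{sec:density}

Put $\lambda_e=e^{-w_e/b}$ and $U_e=e^{\tilde w_e/b}=X_e/\lambda_e$. The variables $U_e\sim\Exp(\lambda_e)$ are independent and have the same order as the noisy weights, so $T$ is the MST of $U$.

Consider the space of pairs $(T,u)$, where $T$ is a spanning tree and $u\in(0,\infty)^T$. Integration on this space means summing over $T$ and integrating over $u$. For $f\in E$, let $\tau_f=\tau_f(T,u)$ be the largest $u_e$ on the path in $T$ between the endpoints of $f$. In particular, $\tau_e=u_e$ for $e\in T$.

\begin{lemma}\label{lem:density}
For any $\lambda\in(0,\infty)^E$, let $U_e\sim\Exp(\lambda_e)$ be independent and let $T$ be their MST. Then $(T,(U_e)_{e\in T})$ has the probability density
\[
p_\lambda(T,u)=\Big(\prod_{e\in T}\lambda_e\Big)\exp\Big(-\sum_{f\in E}\lambda_f\tau_f\Big).
\]
\end{lemma}

\begin{proof}
Fix a tree $T$. Its edges take the values $u$ with density $\prod_{e\in T}\lambda_ee^{-\lambda_e\tau_e}$. Given these values, Fact~\ref{fact:cycle} says that $T$ is the MST exactly when $U_f>\tau_f$ for all $f\notin T$. This has probability $\prod_{f\notin T}e^{-\lambda_f\tau_f}$.
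\end{proof}

\noindent\textbf{Privacy Guarantee.}
Let $w,w'$ be neighbors. Adding $1$ to every coordinate of $w'$ does not change the distribution of the released tree, so we may assume that $0\le w'_e-w_e\le2$ for all $e$. The corresponding rates then satisfy $\lambda_e=e^{x_e}\lambda'_e$ with $0\le x_e\le2/b$.

For $a>0$, define a third vector of rates $\mu=\lambda+a(\lambda-\lambda')$. It is positive because $\lambda\ge\lambda'$, so $p_\mu$ is a probability density. The exponent in Lemma~\ref{lem:density} is linear in the rates, and hence all the $\tau_f$ cancel in the ratio
\[
\frac{p_\lambda}{p_\mu}\Big(\frac{p_\lambda}{p_{\lambda'}}\Big)^{a}
=\prod_{e\in T}\frac{\lambda_e}{\mu_e}\Big(\frac{\lambda_e}{\lambda'_e}\Big)^a
=\prod_{e\in T}\frac{e^{ax_e}}{1+a(1-e^{-x_e})}.
\]
For $x\ge0$, the number $r=a(1-e^{-x})\ge0$ lies between $ax-ax^2/2$ and $ax$. Therefore
\[
\ln(1+r)\ge r-r^2/2\ge ax-a(a+1)x^2/2 .
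\]
So each of the $N$ factors is at most $e^{2a(a+1)/b^2}$. As $2N/b^2=\rho$, we obtain, at every point,
\begin{equation}\label{eq:key}
p_\lambda\cdot(p_\lambda/p_{\lambda'})^a\le e^{a(a+1)\rho}\,p_\mu .
\end{equation}

Take $a=\sqrt{L/\rho}$. Since $\eps=\rho+2\sqrt{\rho L}$, we have $a(a+1)\rho-a\eps=-L$. Wherever $p_\lambda>e^\eps p_{\lambda'}$, inequality~\eqref{eq:key} thus gives $p_\lambda\le e^{-L}p_\mu=\delta p_\mu$. Consequently
\[
p_\lambda\le e^\eps p_{\lambda'}+\delta p_\mu\qquad\text{everywhere.}
\]
Integrating over the pairs $(T,u)$ with $T\in Z$ proves $(\eps,\delta)$-DP, and with it Theorem~\ref{thm:upper}. \qed

\medskip\noindent\emph{Matroids.}
The same proof applies to minimum-weight bases of a loopless matroid with rank $N$ and $m$ elements. For $f\notin T$, replace the tree path by the other elements of the fundamental circuit of $f$.

\section{Lower Bound for Approximate DP}\label{sec:lower}

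Section~\ref{sec:reduce} reduces Theorem~\ref{thm:lower} to the following statement, which is proved in Section~\ref{sec:core}.

\begin{theorem}\label{thm:core}
Let $n\ge60000$ and $1\le\ell\le N/256$. For every $(\ell,1/4)$-DP MST algorithm $\cM$ for $K_n$, there is a $w$ with $\err(\cM,w)\ge N^{3/2}\ln n/(512\sqrt\ell)$.
\end{theorem}

\subsection{Reduction from $(\eps,\delta)$-DP to $(\ell,1/4)$-DP}\label{sec:reduce}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (b), let $\ell=\min\{\ln(\eps/(4\delta)),N/256\}\ge1$ and $k=\lfloor\ell/\eps\rfloor\ge\ell/(2\eps)$. We have $k\eps\le\ell$ and $\frac{e^{k\eps}-1}{e^\eps-1}\delta\le e^\ell\delta/\eps\le1/4$. By Fact~\ref{fact:group}, the algorithm $\cM'(w)=\cM(kw)$ is $(\ell,1/4)$-DP. Theorem~\ref{thm:core} gives a $w$ with
\[
\err(\cM,kw)=k\cdot\err(\cM',w)\ge\frac{\sqrt\ell\,N^{3/2}\ln n}{1024\,\eps}.
\]
For (a), apply (b) with $\max\{\eps,12\delta\}$ in place of $\eps$, and use $\ell\ge1$.
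\end{proof}

\subsection{$(\ell,1/4)$-DP Lower Bound}\label{sec:core}

We give each edge a random score and move it up or down by one. A tree computed before the move is independent of the directions. An accurate tree computed after the move consists mostly of edges with positive score, and these are slightly more likely to have moved up. Privacy forbids the two cases from being told apart.

\begin{definition}[Hard Distribution]
Let $R=\frac1{16}\sqrt{N/\ell}\ge1$ and $H=\frac R2\ln n$. For each edge $e$ of $K_n$, independently draw an integer $z_e$ with $\Pr[z_e=j]\propto e^{-|j|/R}$ and an independent uniform sign $v_e\in\{-1,1\}$. Put $y_e=z_e+v_e$ and
\[
w_e=\varphi(y_e),\qquad w'_e=\varphi(z_e),\qquad\text{where }\varphi(j)=\min\{H,\max\{0,H-j\}\}.
\]
\end{definition}

The function $\varphi$ is $1$-Lipschitz, so $w$ and $w'$ are always neighbors. All weights lie in $[0,H]$. We have $w_e=H$ if $y_e\le0$, and $w_e=0$ if $y_e\ge H$.

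\begin{lemma}[The Optimum Is Light]\label{lem:opt}
$\E[\opt(w)]\le NH/16$.
\end{lemma}

\begin{proof}
For integers $j\ge0$ we have $\Pr[z_e\ge j]=e^{-j/R}/(1+e^{-1/R})\ge\frac12e^{-j/R}$. So each edge, independently, has weight zero with probability
\[
q\ge\Pr\big[z_e\ge\lceil H\rceil+1\big]\ge\tfrac12e^{-(H+2)/R}\ge\frac1{15\sqrt n}.
\]
For $j=1,\dots,N$, join vertex $j+1$ to one of the vertices $1,\dots,j$ by a lightest edge. This is a spanning tree of expected weight at most $H\sum_{j\ge1}(1-q)^j\le15H\sqrt n$. Finally, $15\sqrt n\le N/16$ for $n\ge60000$.
\end{proof}

\begin{lemma}[A Private Tree Is Heavy]\label{lem:heavy}
If $\cM$ is $(\ell,1/4)$-DP, then $\E[w(\cM(w))]\ge NH/8$.
\end{lemma}

\begin{proof}
Let $T=\cM(w)$ and $T'=\cM(w')$, and write $v(T)=\sum_{e\in T}v_e$. Put $\beta=\tanh(1/R)$. Concavity of $\tanh$ on $[0,1]$ gives $\beta\ge3/(4R)$. By Fact~\ref{fact:hoeffding}, a sum of $N$ independent signs therefore deviates from its mean by $\beta N/4$ or more, in a given direction, with probability at most $e^{-\beta^2N/32}\le e^{-4\ell}$.

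\emph{Before the move.} The tree $T'$ is independent of $v$, so $\Pr[v(T')\ge\beta N/4]\le e^{-4\ell}$. For fixed $z$ and $v$, apply privacy to the set of trees on which $v$ sums to at least $\beta N/4$. Averaging over $z$ and $v$ gives
\begin{equation}\label{eq:before}
\Pr[v(T)\ge\beta N/4]\le e^{-3\ell}+1/4 .
\end{equation}

\emph{After the move.} Given $y$, the signs $v_e$ are still independent, and Bayes' rule gives
\[
\frac{\Pr[v_e=1\mid y]}{\Pr[v_e=-1\mid y]}=\frac{e^{-|y_e-1|/R}}{e^{-|y_e+1|/R}}=e^{2\sgn(y_e)/R},
\qquad\text{that is,}\qquad\E[v_e\mid y]=\beta\sgn(y_e).
\]
Conditioning also on $T$ changes nothing, since $T$ depends only on $y$ and the coins of $\cM$. Let $A$ be the event that at most $N/4$ edges of $T$ have $y_e\le0$. It is determined by $(y,T)$, and on it $\E[v(T)\mid y,T]\ge\beta(3N/4-N/4)=\beta N/2$. Hence
\begin{equation}\label{eq:after}
\Pr[A\text{ and }v(T)<\beta N/4]\le e^{-4\ell}.
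\end{equation}

Adding \eqref{eq:before} and \eqref{eq:after} gives $\Pr[A]\le e^{-3}+e^{-4}+1/4<1/2$. When $A$ fails, $T$ has more than $N/4$ edges of weight $H$. Thus $\E[w(T)]\ge NH/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By the two lemmas, the average of $\err(\cM,w)$ over the hard distribution is at least $NH/16=N^{3/2}\ln n/(512\sqrt\ell)$. Some $w$ has at least the average error.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Top-$k$ Selection}

Sampling by ranking independent exponential or Gumbel variables is classical~\cite{Yellott,Rosen}. Durfee and Rogers~\cite{DR} used it for private top-$k$ selection, identifying one round of Gumbel noise with $k$ rounds of the exponential mechanism. The privacy proof of~\cite{PRWZ} extends this identification to Kruskal's algorithm. Other analyses of one-shot top-$k$ selection appear in~\cite{QSZ,CL}.

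Our proof replaces this identification by a calculation whose parts are familiar. Lemma~\ref{lem:density} has the form of the likelihood of censored exponential lifetimes in survival analysis. Passing to the rates $\mu$ is the usual way to compute a R\'enyi divergence within an exponential family. Integrating~\eqref{eq:key} recovers the $\rho$-zero-concentrated DP guarantee of~\cite{PRWZ}, and the step after~\eqref{eq:key} is the standard conversion to $(\eps,\delta)$-DP~\cite{BS,Mironov}.

Testing an output for correlation with a random part of the input is the idea behind fingerprinting lower bounds~\cite{BUV,DSSUV}; see~\cite{GLSUZ} for a recent exposition. Section~\ref{sec:core} belongs to this family. Steinke and Ullman~\cite{SU17} obtain the logarithmic factor for selection from a beta prior on a dataset with many rows. We use a two-sided geometric prior directly on the scores. Its posterior bias is exactly $\beta\sgn(y_e)$, and its tail produces the factor $\ln n$. We can dispense with rows because privacy is required for all $\ell_\infty$-neighbors, and we do not reprove their theorem about datasets. Using group privacy to gain a dependence on $\log(1/\delta)$ is also their idea~\cite{SU16}, and they note in~\cite{SU17} that it applies to selection.

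\subsection{Private Spanning Trees}

\paragraph{Algorithms.}
Sealfon~\cite{Sealfon} privatizes the whole weight vector, while Pinot~\cite{Pinot} adds noise inside the Prim--Jarn\'ik algorithm. Algorithm~1 and its guarantee are due to~\cite{PRWZ}, and~\eqref{eq:utility} is a sharper form of their utility argument.

\paragraph{Lower bounds.}
The rescaling in Section~\ref{sec:reduce} follows~\cite{PRWZ}. For pure DP, Hlad\'ik and T\v{e}tek~\cite{HT} prove $\Omega(\eps^{-1}n^2\log n)$ by packing. Theorem~\ref{thm:lower}(b) gives the same order for all $\delta\le\eps e^{-n}$. Imola, Pagh and Retschmeier~\cite{IPR} use reconstruction attacks to prove tight bounds for $\ell_1$-neighbors, where the optimal error is nearly linear in $n$. For $\ell_\infty$-neighbors under approximate DP, we know of no earlier proofs of the two theorems other than those of~\cite{PRWZ}.

\section{Conclusion and Open Problems}

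Both bounds for private MST follow from elementary calculations. For $\eps\le1$ and $e^{-n}\le\delta\le\eps^2/16$, the optimal worst-case error is $\Theta\big(\eps^{-1}n^{3/2}\log n\sqrt{\log(1/\delta)}\big)$.

Lemma~\ref{lem:density} works because, once the weights in the tree are fixed, optimality imposes a separate condition on each remaining edge. This fails for perfect matchings, and it would be interesting to find a substitute there. Lemma~\ref{lem:heavy} uses only that every output has $N$ edges, so it may help in finding the optimal error on graphs other than $K_n$.

\appendix
\section{The Range of the Privacy Parameters}\label{app:range}

\paragraph{The upper bound needs $\eps=O(\log(1/\delta))$.}
Let $\delta\le1/4$ and $1\le\eps\le N/256$. By Theorem~\ref{thm:core}, every $(\eps,\delta)$-DP algorithm for $K_n$ has worst-case error $\Omega(n^{3/2}\log n/\sqrt\eps)$. If $\eps/\log(1/\delta)\to\infty$, this is not $O\big(\eps^{-1}n^{3/2}\log n\sqrt{\log(1/\delta)}\big)$. So the term $\sqrt{\eps+L}$ in Theorem~\ref{thm:upper} cannot be replaced by $O(\sqrt L)$ in general.

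\paragraph{The lower bound needs $\delta=O(\eps)$.}
Let $0<\delta\le1/2$ and run Algorithm~1 with $\rho=\delta^2$. Inequality~\eqref{eq:key} holds for every $\rho>0$, and with $a=1$ it gives $\int p_\lambda^2/p_{\lambda'}\le e^{2\delta^2}$. By Cauchy--Schwarz,
\[
\frac12\int|p_\lambda-p_{\lambda'}|\le\frac12\Big(\int\frac{p_\lambda^2}{p_{\lambda'}}-1\Big)^{1/2}\le\frac12\sqrt{e^{2\delta^2}-1}\le\delta .
\]
The mechanism is therefore $(0,\delta)$-DP, and by~\eqref{eq:utility} its error is at most $\sqrt2\,N^{3/2}\ln m/\delta$. This is $o(\eps^{-1}n^{3/2}\log n)$ whenever $\eps=o(\delta)$, for instance when $\delta=n^{-1/2}$ and $\eps=1/n$. It also shows that Theorem~\ref{thm:lower}(a) is tight up to a constant factor for $\eps\le\delta$.

\end{document}
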